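# Drawstrings in every codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kazaras and Xu showed that the metric on a closed oriented codimension-two submanifold can be shrunk conformally by a localized change of the ambient metric, with arbitrarily small loss of scalar curvature. We show that in codimension at least two one can glue in any germ of ambient metric that satisfies the curvature bound, even along singular sets and with optimal $C^0$ control. In particular, every induced metric can be prescribed. For a hypersurface, we show that a metric can be prescribed with uniform bi-Lipschitz control if and only if it is at least as long as the original one. Without that control, it suffices that the total volume does not decrease.

## 1. Introduction

Throughout, $M$ is a smooth manifold of dimension $n\ge3$ without boundary. We assume no orientability, spin or completeness condition. Metrics are smooth and submanifolds are embedded. We write $g|_\Sigma$ for the induced metric and $N_\epsilon(\Sigma)$ for the open $\epsilon$-neighbourhood with respect to $g$. A change of metric, or a diffeomorphism, is *supported in $U$* if it is trivial outside a compact subset of $U$. We write $g'\approx_\epsilon g$ if $e^{-\epsilon}g\le g'\le e^\epsilon g$.

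**Definition.** Let $\Sigma\subset(M,g)$ be a compact submanifold and $h$ a metric on $\Sigma$. An *$\epsilon$-drawstring for $h$* is a metric $g'$, obtained from $g$ by a change supported in $N_\epsilon(\Sigma)$, such that
$$g'|_\Sigma=h,\qquad R_{g'}\ge R_g-\epsilon .$$

### Known results

Lee, Naber and Neumayer [LNN] shrank closed geodesics in this way in flat tori of dimension at least four. Kazaras and Xu [KX1] did so in dimension three. The best general result known to us is the following.

**Theorem** (Kazaras–Xu [KX2, Theorem 1.1]). *Let $M$ be oriented, let $\Sigma$ be closed, oriented and of codimension two, and let $h=e^{2v}g|_\Sigma$ with $v\le0$. Then $\epsilon$-drawstrings for $h$ exist for all $\epsilon>0$. Moreover, for some $r_1<\epsilon$, one has $g'=g$ outside $N_{r_1}(\Sigma)$ and*
$$d_{g'}(x,\Sigma)\le 3r_1\qquad\text{for }x\in\partial N_{r_1}(\Sigma).\tag{1.1}$$

Their metrics are bi-Lipschitz to $g$, uniformly in $\epsilon$ [KX2, Theorem 2.4]. Uniform bi-Lipschitz control is also the hypothesis of the recent convergence theorem of Mazurowski and Yao [MY].

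Several related results have different hypotheses. In codimension at least three, the Gromov–Lawson–Chernysh construction produces positive scalar curvature metrics with an arbitrary metric on a framed submanifold [EF]. The local flexibility lemma [BH] glues germs having the same 1-jet. The boundary gluing theorems of [BMN, Fr] require equal induced metrics. The extension theorems of [SWW, WZ] prescribe an arbitrary metric on a boundary, where there is no second side to match.

### New results

**Theorem A (gluing).** *Let $K\subset M$ be a compact set contained in a countable union of submanifolds of codimension at least two, and let $U\supset K$ be open. Let $\sigma$ be a continuous function, $g_0$ a metric on $M$ with $R_{g_0}>\sigma$, and $g_1$ any metric on $U$ with $R_{g_1}>\sigma$ on $K$. For every $\epsilon>0$ there is a metric $g'$ on $M$ such that:*

- *(a) $g'=g_1$ near $K$, and $g'=g_0$ outside a compact subset of $U$;*
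- *(b) $R_{g'}>\sigma$;*
- *(c) at each point of $U$, $g'\approx_\epsilon(1-s)g_0+sg_1$ for some $s\in[0,1]$.*

No compatibility between $g_0$ and $g_1$ is required. For example, $K$ may be the whole $(n-2)$-skeleton of a smooth triangulation of a closed manifold.

**Theorem B (codimension at least two).** *Let $\Sigma\subset(M,g)$ be a compact submanifold of codimension at least two, possibly with boundary. Let $h$ be any metric on $\Sigma$, and choose $0<a\le1\le b$ with $a\,g|_\Sigma\le h\le b\,g|_\Sigma$. For every $\epsilon>0$ there is an $\epsilon$-drawstring for $h$ with*
$$e^{-\epsilon}a\,g\le g'\le e^{\epsilon}b\,g.$$

Applying this with a parameter much smaller than $r_1$ gives (1.1), with any constant greater than $1$ in place of $3$. So Theorem B contains the Kazaras–Xu theorem and removes its conformality, sign and orientability assumptions. The constants $a,b$ are optimal, since $g'|_\Sigma=h$. In particular, shrinking $\Sigma$ requires no appreciable stretching, whereas [KX2] multiplies the metric in the normal directions by $e^{2(n-2)|v|}$.

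We next consider hypersurfaces.

**Theorem C (codimension one).** *Let $\Sigma\subset(M,g)$ be a closed hypersurface and $h$ a metric on $\Sigma$. The following are equivalent:*

- *(a) $h\ge g|_\Sigma$;*
- *(b) there is $\Lambda$ such that for every $\epsilon>0$ there is an $\epsilon$-drawstring for $h$ with $\Lambda^{-1}g\le g'\le\Lambda g$;*
- *(c) statement (b) holds with the curvature condition weakened to $R_{g'}\ge R_g-\Lambda$.*

Theorems B and C determine, in every positive codimension, which metrics on a closed submanifold are realized by uniformly bi-Lipschitz drawstrings. If the neighbourhood may be reparametrized, the threshold for hypersurfaces changes from length to volume.

**Theorem D.** *Let $\Sigma\subset(M,g)$ be a closed connected hypersurface and $h$ a metric on $\Sigma$.*

- *(a) If $\operatorname{Vol}(h)\ge\operatorname{Vol}(g|_\Sigma)$, then for every $\epsilon>0$ there are an $\epsilon$-drawstring $g'$ for $h$ and a diffeomorphism $\Phi$ supported in $N_\epsilon(\Sigma)$ with $g'\le e^\epsilon\Phi^*g$. If the volume inequality is strict, one can also achieve $g'\ge\Lambda^{-1}\Phi^*g$ with $\Lambda$ independent of $\epsilon$.*
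- *(b) Conversely, suppose that for some $\Lambda$ and every $\epsilon>0$ there are an $\epsilon$-drawstring $g'$ for $h$ and a diffeomorphism $\Phi$ supported in $N_\epsilon(\Sigma)$ with $\Lambda^{-1}\Phi^*g\le g'\le\Lambda\Phi^*g$. Then $\operatorname{Vol}(h)\ge\operatorname{Vol}(g|_\Sigma)$.*

The upper bound in (a) shows that the modified region has small volume. It also gives (1.1), because each normal segment across the tubular neighbourhood meets $\Phi(\Sigma)$. Thus the conclusions of the Kazaras–Xu theorem hold in codimension one whenever the volume is not decreased. Remark 5.2 gives an example where this condition is necessary without any bi-Lipschitz assumption.

Theorem A also removes the conformality hypothesis from the approximation theorems of Lee–Topping [LT] and [KX2, Theorem 1.6].

**Corollary E.** *Let $\bar g\le g$ be metrics on a closed connected manifold $M$. There are metrics $g_j$ with $R_{g_j}>R_g-1/j$ and $e^{-1/j}\bar g\le g_j\le e^{1/j}g$ such that $d_{g_j}\to d_{\bar g}$ uniformly.*

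### Methods and conventions

The idea of varying the metric slowly in $\log r$, and paying for it with a small cone angle, comes from [KX1, KX2]. We interpolate the Fermi coordinates together with the metric, and create the cone by changing only the lapse, as in Bartnik's method [Ba]. The construction for Theorem C uses Nash–Kuiper corrugations [Na, Ku], with a correction that makes each corrugation exact and keeps the scalar curvature bounded. The obstruction uses harmonic spinors, following Witten [Wi], twisted as in Llarull [Ll].

We use two elementary facts. The first is the formula
$$R_{e^{-2w}g}=e^{2w}\big(R_g+2(n-1)\Delta w-(n-1)(n-2)|dw|^2\big).\tag{1.2}$$

The second is the following *covering argument*. Suppose a local diffeomorphism $f:M\to M$ is the identity outside a compact set $C$, and $C\cup f(C)$ contains no component of $M$. Then $f$ is a diffeomorphism, because on each component it is a covering with a one-point fibre.

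## 2. Gluing in codimension two

Consider a metric $f^2dr^2+\gamma_r$, and put $A=\frac12\partial_r\gamma_r$ and $H=\operatorname{tr}_\gamma A$. The Gauss equation and the variation formula for mean curvature give
$$R=R_\gamma-2f^{-1}\partial_r(H/f)-f^{-2}(H^2+|A|^2)-2f^{-1}\Delta_\gamma f.\tag{2.1}$$
Write $f^{-2}=1-m$, and let $\bar R$ be the scalar curvature of $dr^2+\gamma_r$. Then (2.1) becomes
$$R=(1-m)\bar R+mR_\gamma+H\,\partial_rm-2f^{-1}\Delta_\gamma f.\tag{2.2}$$

**Lemma 2.1.** *Let $S\subset M$ be a properly embedded submanifold of codimension two. Let $g_0,g_1$ be metrics on $M$ that agree outside a compact set, with $R_{g_0}>\sigma$ on $M$ and $R_{g_1}>\sigma$ on $S$. Let $U$ be an open neighbourhood of $Q=S\cap\operatorname{supp}(g_1-g_0)$, and let $\epsilon>0$. Then a change of $g_0$ supported in $U$ yields a metric $g'$ that equals $g_1$ near $S$ and satisfies (b) and (c) of Theorem A.*

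*Proof.* **Step 1: Fermi coordinates.** Put $g_s=(1-s)g_0+sg_1$. Write points of the $g_0$-normal bundle of $S$ as $(x,y)$, with $x\in S$, and put $r=|y|$. Projection along $TS$ maps this bundle onto the $g_s$-normal bundle. Let $\iota_s$ be the isometric factor in its polar decomposition, and set
$$E_s=\exp^{g_s}\circ\,\iota_s,\qquad G_s=E_s^*g_s .$$

Choose $\chi\in C_c^\infty(S\cap U,[0,1])$ equal to $1$ near $Q$, and a compact neighbourhood $Q'$ of $\operatorname{supp}\chi$ in $S\cap U$. Let $T=\{x\in Q',\ r\le\rho\}$. For small $\rho,\kappa>0$:

- each $E_s$ embeds $T$ in $U$;
- $E_s$ and $G_s$ are independent of $s$ over $\{\chi\ne1\}$;
- $R_{G_s}\ge\sigma\circ E_s+\kappa$ on $T$ for $s=0,1$.

All estimates below are uniform on $T$, in $s$, and in the parameter $L$ of Step 2.

By the Gauss lemma, $G_s=dr^2+\gamma_{s,r}$ for $r>0$. Work in a local orthonormal trivialization of the normal bundle, with polar angle $\vartheta$, and put $\omega=r\,d\vartheta$. The Christoffel symbols of $G_s$ in the coordinates $(x,y)$ are bounded. So the second fundamental form of a level set of $r$ is
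$$A_s=\nabla^2r=r^{-1}\omega\otimes\omega+O(1).$$
The covectors $dy^1,dy^2$ are $G_s$-orthonormal along $S$ for every $s$. Hence $|\omega|^2_{G_s}=1+O(r)$ and $\partial_s|\omega|^2_{G_s}=O(r)$. It follows that
$$H_s=r^{-1}+O(1),\qquad \langle A_s,\partial_sG_s\rangle=O(1),\qquad R_{\gamma_{s,r}}=O(r^{-1}).\tag{2.3}$$
The last estimate uses the Gauss equation and $H_s^2-|A_s|^2=O(r^{-1})$. Fix $\rho$ so small that $H_s\ge3/(4r)$.

The function $\tau=\frac12\operatorname{tr}_{G_s}\partial_sG_s$ is smooth on $[0,1]\times T$. Since $H_s$ and $\tau$ are the $r$- and $s$-derivatives of $\log\sqrt{\det\gamma_{s,r}}$, we have $\partial_sH_s=\partial_r\tau=O(1)$.

**Step 2: slow interpolation.** Fix a smooth $\phi_0:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For large $L$, put $\phi(r)=\phi_0(L^{-1}\log(1/r))$. Then $\phi'$ is supported in $I=[e^{-2L},e^{-L}]$, and
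$$\phi'=O\Big(\frac1{Lr}\Big),\qquad \phi''+\frac{\phi'}r=O\Big(\frac1{L^2r^2}\Big).$$
Define
$$E(x,y)=E_{\phi(r)}(x,y),\qquad \bar G=dr^2+\gamma_{\phi(r),r}.$$
Since $E_s(x,0)=x$, we have $\partial_sE_s=O(r)$, and therefore
$$dE=dE_s|_{s=\phi(r)}+O(1/L).\tag{2.4}$$
Extend $E\circ E_0^{-1}$ by the identity. For large $L$, the covering argument shows that $E$ is a diffeomorphism from $T$ onto $E_0(T)$.

For the metric $\bar G$, evaluating at $s=\phi(r)$, we have
$$A=A_s+\tfrac12\phi'\partial_sG_s,\qquad H=H_s+\phi'\tau\ge\frac1{2r},$$
$$\partial_rH=\partial_rH_s+\phi''\tau+2\phi'\partial_r\tau+(\phi')^2\partial_s\tau .$$
By (2.1) and (2.3),
$$R_{\bar G}=R_{G_s}-2\tau\Big(\phi''+\frac{\phi'}r\Big)+O\big(|\phi'|+(\phi')^2\big).$$
On $I$ we have $Lr\le1$, so this is $O(L^{-2}r^{-2})$ there.

Fix a nonnegative $q_0\in C_c^\infty((\frac12,3))$ equal to $1$ on $[1,2]$, and put
$$q(r)=\frac{q_0(L^{-1}\log(1/r))}{L^2r},\qquad\text{so that}\qquad\int_0^\rho q\,dr=O(1/L).$$
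Near any point where $r\notin I$ or $\chi\ne1$, the pair $(E,\bar G)$ equals $(E_0,G_0)$ or $(E_1,G_1)$. So there is $C_0>0$, independent of $L$, such that
$$R_{\bar G}\ge\sigma\circ E+\kappa-C_0\frac{\chi q}r,\qquad R_\gamma\ge-\frac{C_0}r.\tag{2.5}$$

**Step 3: a small cone angle.** Solve
$$\mu'=2C_0(\mu+q),\qquad\mu(0)=0.$$
Then $\mu$ vanishes near $0$, and $0\le\mu\le O(1/L)$ on $[0,\rho]$. Fix a cutoff $\beta(r)\in[0,1]$ equal to $1$ for $r\le\rho/2$ and to $0$ near $\rho$. Put
$$m=\chi(x)\beta(r)\mu(r),\qquad f=(1-m)^{-1/2},\qquad \hat G=f^2dr^2+\gamma_{\phi(r),r}.$$
This metric equals $G_1$ near $r=0$, so it is smooth.

Because $\partial_r\chi=0$, we have $\Delta_\gamma\chi=\Delta_{G_s}\chi=O(1)$ and $|d\chi|_\gamma=O(1)$. Thus $\Delta_\gamma f=O(1/L)$. For $r\le\rho/2$,
$$mR_\gamma+H\partial_rm\ge\chi\Big(-\frac{C_0\mu}r+\frac{\mu'}{2r}\Big)=C_0\frac{\chi q}r .$$
For $r\ge\rho/2$ we have $q=0$, and the left side is $O(1/L)$. Now (2.2) and (2.5) give, for large $L$,
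$$R_{\hat G}\ge\sigma\circ E+\kappa-O(1/L)>\sigma\circ E.$$

Near $\partial T$ we have $(E,\hat G)=(E_0,G_0)$. Hence $g'=E_*\hat G$ extends by $g_0$ to a smooth metric on $M$, with $R_{g'}>\sigma$. Near $r=0$ we have $(E,\hat G)=(E_1,G_1)$, so $g'=g_1$ near $S$. Finally, at a point $p\in T$ with $s=\phi(r(p))$, we have $\hat G=G_s+O(1/L)$. By (2.4), $g'=g_s+O(1/L)$ at $E(p)$. This proves (c). ∎

**Proof of Theorem A.** Write $K=\bigcup_{j\ge1}C_j$, where each $C_j$ is compact and lies in the slice $S_j=\{y=0\}$ of a chart $V_j\cong\mathbb R^{n-2}_x\times\mathbb R^2_y$. Start with $g^{(0)}=g_0$ and $Z_0=\emptyset$. We construct metrics $g^{(j)}$ and increasing compact sets $Z_j\subset K$ with these properties:

- $Z_j$ is a neighbourhood of $C_j$ in $K$, and $g^{(j)}=g_1$ near $Z_j$;
- $g^{(j)}-g_0$ is supported in $U$, and $R_{g^{(j)}}>\sigma$;
- (c) holds for $g^{(j)}$ with error $(1-2^{-j})\epsilon$.

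By compactness $Z_j=K$ for some $j$, and the theorem follows.

For the inductive step, choose $\eta\in C_c^\infty(V_j\cap U,[0,1])$ equal to $1$ near $C_j$, and put $g^*=(1-\eta)g^{(j-1)}+\eta g_1$. This metric equals $g_1$ near $Z_{j-1}\cup C_j$. The set $B=S_j\cap\{R_{g^*}\le\sigma\}$ is therefore a compact subset of $(V_j\cap U)\setminus(Z_{j-1}\cup C_j)$.

Choose a smooth $\zeta\ge0$ with compact support in that open set and sufficiently large on $B$. Along $S_j$, the function $\zeta|y|^2$ and its differential vanish, and its Laplacian is $2\zeta(|dy^1|^2+|dy^2|^2)$. By (1.2), the metric $g^{**}=e^{-2\zeta|y|^2}g^*$ has $R>\sigma$ on $S_j$.

Put $\epsilon_j=2^{-j-1}\epsilon$. The compact set $S_j\cap\operatorname{supp}(g^{**}-g^{(j-1)})$ has a neighbourhood in $(V_j\cap U)\setminus Z_{j-1}$ on which $g^{**}\approx_{\epsilon_j}g^*$. Apply Lemma 2.1 in $V_j$ to $g^{(j-1)}$ and $g^{**}$, with this neighbourhood and with error $\epsilon_j$.

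The resulting metric $g^{(j)}$ equals $g_1$ near $Z_{j-1}\cup C_j$, which allows us to choose $Z_j$. At each point of $U$ it is $\approx_{2\epsilon_j}$ a convex combination of $g^{(j-1)}$ and $g_1$. This gives the third property. ∎

**Proof of Theorem B.** Choose a metric $\bar g$ near $\Sigma$ that equals $h\oplus g|_{T\Sigma^\perp}$ along $\Sigma$. Let $d$ be the $\bar g$-distance to $\Sigma$, after extending $\Sigma$ slightly past its boundary. By (1.2), for a large constant $B$ the metric $g_1=e^{-2Bd^2}\bar g$ has $R_{g_1}>R_g$ on $\Sigma$. It induces $h$, and
$$e^{-\epsilon/2}ag\le g_1\le e^{\epsilon/2}bg$$
on a small neighbourhood $U\subset N_\epsilon(\Sigma)$. Apply Theorem A with $\sigma=R_g-\epsilon$ and error $\epsilon/2$. ∎

When $\Sigma$ is closed of codimension two, one application of Lemma 2.1 suffices. The tubes $E(\{r=\mathrm{const}\})$ then have mean curvature $H/f\ge1/(4r)$. So the modified region has a mean convex foliation, as in [KX2].

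**Corollary 2.2.** *Let $K\subset U$ be as in Theorem A, let $\bar g\le g$ be metrics on $M$, and let $\epsilon>0$. A change of $g$ supported in $U$ yields a metric $g'$ with*
$$R_{g'}>R_g-\epsilon,\qquad e^{-\epsilon}\bar g\le g'\le e^\epsilon g,\qquad g'\le e^\epsilon\bar g\ \text{ near }K.$$

*Proof.* The set $K$ has measure zero. It lies in the interior of a compact smooth domain all of whose components have nonempty boundary. On that domain, solve $\Delta_{\bar g}w=F$ with zero boundary values. Here $F$ is smooth, $0\le F\le B$, and $F=B$ on $K$, for a large constant $B$.

If the support of $F$ has small enough measure, the $W^{2,p}$ estimate with $p>n$ makes $w$ as small as we like in $C^1$. By (1.2), $g_1=e^{-2w}\bar g$ then satisfies $g_1\approx_{\epsilon/2}\bar g$, and $R_{g_1}>R_g$ on $K$. Shrink $U$ and apply Theorem A with $\sigma=R_g-\epsilon$ and error $\epsilon/2$. ∎

**Proof of Corollary E.** Take a finite $1/j$-net for $g$, and join each pair of its points by a $\bar g$-minimizing geodesic. Apply Corollary 2.2 to the union of these geodesics, with $\epsilon=1/j$. Then
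$$e^{-1/j}d_{\bar g}\le d_{g_j}\le e^{1/j}(d_{\bar g}+4/j).\qquad∎$$

## 3. Lengthening a hypersurface

From now on, $\Sigma$ is a closed hypersurface and $\gamma=g|_\Sigma$. Near $\Sigma$ we write $g=dt^2+\gamma_t$. If $\Sigma$ is one-sided, $t$ is defined locally up to sign.

**Proposition 3.1.** *Suppose $\gamma\le h\le b\gamma$. There is $\Lambda=\Lambda(n,b)$ with the following property. For every neighbourhood $U$ of $\Sigma$ and every $\epsilon>0$, there are a metric $g'$ and a diffeomorphism $\Phi$, with $g'-g$ and $\Phi$ supported in $U$, such that*
$$g'|_\Sigma=h,\qquad R_{g'}>R_g-\epsilon,\qquad g'\approx_\epsilon\Phi^*g,\qquad\Lambda^{-1}g\le g'\le\Lambda g .$$

*Proof.* **Step 0: reduction to one corrugation.** After a $C^2$-small conformal shrinking of $g$ near $\Sigma$, and after doubling $b$, we may assume $h>\gamma$.

We use Nash's decomposition [Na]. In a small chart,
$$h-\gamma=\sum_{i=1}^{n(n-1)/2}c_i\,(d\ell_i)^2,$$
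with nonzero linear functions $\ell_i$ and smooth $c_i>0$. The manifold $\Sigma$ has an arbitrarily fine finite open cover consisting of $n$ families of pairwise disjoint sets. For example, take the open vertex stars of a barycentric subdivision. A partition of unity by squares then writes $h-\gamma$ as a sum of $n^2(n-1)/2$ terms of the form $a^2(dx^1)^2$. In each term, $a\in C_c^\infty(V)$, and $V$ is a finite disjoint union of two-sided coordinate patches.

We add these terms one at a time, dividing $\epsilon$ among the steps and composing the diffeomorphisms. The number of steps depends only on $n$, and each step increases the induced metric by a factor at most $b$. So it suffices to treat
$$h=\gamma+a^2(dx^1)^2\le b\gamma .$$

On $V$, put
$$W=\frac{\nabla^\gamma x^1}{|\nabla^\gamma x^1|^2},\qquad N=|W|,\qquad\mathcal L=\ker dx^1\subset T\Sigma,\qquad\Pi=\operatorname{span}(W,\partial_t).$$
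Then $TM=\mathcal L\oplus\Pi$ orthogonally along $V$.

**Step 1: the corrugation.** The function
$$z\longmapsto\Big(\frac1{2\pi}\int_0^{2\pi}\sqrt{1+z\cos^2\xi}\,d\xi\Big)^2-1$$
is a diffeomorphism of $[0,\infty)$. Its inverse has the form $z\,c(z)$, with $c$ smooth and positive. Put
$$u=a\sqrt{c(a^2/N^2)},\qquad p(x,\xi)=\sqrt{\frac{N^2+u^2\cos^2\xi}{N^2+a^2}},\qquad X(x,\xi)=\int_0^\xi(p-1).$$
The function $p$ is even in $\xi$ and has mean $1$, so $X$ is odd and $2\pi$-periodic. The quantities $|u|/N$, $p$ and $1/p$ are bounded in terms of $b$.

For small $\delta>0$, set $\xi=x^1/\delta$ and define
$$\Gamma(x)=(x,\delta u\sin\xi)\in M,\qquad P(x)=x+(\delta X+\delta^2Y)W\in\Sigma .$$
The periodic function $Y(x,\xi)$ is chosen below. Both maps will be the inclusion outside $\operatorname{supp}a$. We have
$$\Gamma^*g=\gamma_{\delta u\sin\xi}+(u\cos\xi\,dx^1+\delta\sin\xi\,du)^2,$$
$$dP=\mathrm{Id}+(p-1+\delta\,\partial_\xi Y)\,W\otimes dx^1+\delta\,d_x\big((X+\delta Y)W\big),$$
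where $d_x$ differentiates at fixed $\xi$.

Thus $\Gamma^*g$ and $P^*h$ are given by smooth functions of the independent variables $(x,\xi,\delta)$, periodic in $\xi$. At $\delta=0$ both equal $\gamma^*=\gamma+u^2\cos^2\xi\,(dx^1)^2$. Write
$$P^*h-\Gamma^*g=\delta\,e(x,\xi)+O(\delta^2).$$

Let $e_0$ be the value of $e$ when $Y=0$. In that case both pullbacks are invariant under $(\xi,\delta)\mapsto(-\xi,-\delta)$, so $e_0$ is odd in $\xi$. In general,
$$e=e_0+2(N^2+a^2)\,p\,\partial_\xi Y\,(dx^1)^2,\qquad\operatorname{tr}_{\gamma^*}e=\operatorname{tr}_{\gamma^*}e_0+\frac{2\,\partial_\xi Y}{p}.$$
Choose $Y=-\frac12\int_0^\xi p\operatorname{tr}_{\gamma^*}e_0$. It is periodic because the integrand is odd and periodic. We obtain
$$\operatorname{tr}_{\gamma^*}e=0.\tag{3.1}$$

**Step 2: removing the error.** Let $\hat W=W+u\cos\xi\,\partial_t$, so that $|\hat W|^2=\gamma^*(W,W)$. Define a symmetric form $k(x,\xi)$ on $T_{(x,0)}M$ as follows. For $v,v'\in\mathcal L$ and $w,w'\in\Pi$, set
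$$k(v,v')=e(v,v'),\qquad k(v,w)=e(v,W)\frac{\langle\hat W,w\rangle}{|\hat W|^2},\qquad k(w,w')=-(\operatorname{tr}_{\mathcal L}e)\langle w,w'\rangle .$$
Since $\dim\Pi=2$, we have $\operatorname{tr}_gk=-\operatorname{tr}_{\mathcal L}e$. Hence
$$k-(\operatorname{tr}_gk)\,g=0\quad\text{on }\Pi\times\Pi.\tag{3.2}$$

By (3.1), $k(\hat W,\hat W)=e(W,W)$. At $\delta=0$, the map $d\Gamma$ fixes $\mathcal L$ and sends $W$ to $\hat W$, so it pulls $k$ back to $e$. Extending $k$ independently of $t$, we get
$$P^*h-\Gamma^*(g+\delta k)=\delta^2\ell(x,\xi,\delta),$$
where $\ell$ is smooth, periodic in $\xi$, and zero outside $\operatorname{supp}a$. Pull $\ell$ back to a neighbourhood of $\Sigma$ by the projection.

Choose $D>0$ and $\eta\in C_c^\infty((-D,D),[0,1])$ such that $\eta=1$ on $[-\max|u|,\max|u|]$ and $|\eta'|\,(|u|+N|X|)\le\frac12$. The metric
$$g_\delta=g+\eta(t/\delta)(\delta k+\delta^2\ell)$$
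satisfies $\Gamma^*g_\delta=P^*h$ exactly. It equals $g$ outside the slab $\{|t|\le D\delta\}$.

We claim that $R_{g_\delta}=O(1)$ in the slab. The first derivatives of $g_\delta$ are bounded, so in coordinates
$$R_{g_\delta}=\big(g_\delta^{i\alpha}g_\delta^{j\beta}-g_\delta^{ij}g_\delta^{\alpha\beta}\big)\partial_\alpha\partial_\beta(g_\delta)_{ij}+O(1).$$
The second derivatives are $O(1/\delta)$, and $g_\delta(x,t)=g(x,0)+O(\delta)$. We may therefore replace the coefficients by those of $g(x,0)$.

The only possibly unbounded terms are those in which both derivatives fall on the variables $\xi$ and $\tau=t/\delta$ in $\delta\eta k$. With $Z_\xi=\nabla^\gamma x^1$ and $Z_\tau=\partial_t$, their sum is
$$\delta^{-1}\sum_{\alpha,\beta\in\{\xi,\tau\}}\partial_\alpha\partial_\beta\Big[\eta(\tau)\big(k-(\operatorname{tr}_gk)g\big)(Z_\alpha,Z_\beta)\Big].$$
This vanishes by (3.2), which proves the claim.

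**Step 3: straightening.** Put $T=t-\delta u\sin\xi\,\eta(t/\delta)$ and
$$\Theta(x,t)=(x,T),\qquad\hat P(x,t)=\big(x+\eta(t/\delta)(P(x)-x),\ t\big).$$
Both maps are supported in the slab and move points by $O(\delta)$. Up to $O(\delta)$, their differentials are the identity on $\mathcal L$. On $\Pi$, in the orthonormal basis $(W/N,\partial_t)$ and up to $O(\delta)$, they are
$$\begin{pmatrix}1&0\\-\eta\,(u/N)\cos\xi&1-\eta'u\sin\xi\end{pmatrix},\qquad\begin{pmatrix}1+\eta(p-1)&\eta'NX\\0&1\end{pmatrix}.$$
These matrices and their inverses are bounded in terms of $b$. By the covering argument, for small $\delta$ the map $\Phi=(\hat P\circ\Theta)^{-1}$ is a diffeomorphism, with $d\Phi$ and its inverse bounded in terms of $b$. Since $T\circ\Gamma=0$, we have $\Phi|_\Sigma=\Gamma\circ P^{-1}$.

**Step 4: restoring the scalar curvature.** For a constant $B>0$, let $F$ be smooth, even and convex, with $F(\tau)=\cosh(B\tau)-1$ for $|\tau|\le D$ and $F''=0$ for $|\tau|\ge D+1$. Fix an even cutoff $\beta(t)\in[0,1]$, supported in $U$ and equal to $1$ near $\Sigma$. Put
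$$w=\delta^2F(T/\delta)\,\beta(t),\qquad\tilde g=e^{-2w}g_\delta .$$
By evenness, $w$ is well defined also when $\Sigma$ is one-sided. It vanishes on $\Gamma(\Sigma)$, and $|w|+|dw|=O(\delta)$ for fixed $B$.

In the slab we have $|T|\le D\delta$, $|dT|^2\ge C^{-1}$ and $|\Delta_{g_\delta}T|\le C/\delta$, with $C$ independent of $B$ and $\delta$. Hence
$$\Delta_{g_\delta}w=F''|dT|^2+\delta F'\Delta_{g_\delta}T\ge(C^{-1}B^2-CB)\cosh(BT/\delta).$$
Fix $B$ large. By Step 2 and (1.2), $R_{\tilde g}>R_g$ in the slab for all small $\delta$. Outside the slab, $g_\delta=g$ and $\Delta w=\beta F''+O(\delta)\ge-O(\delta)$.

So everywhere $R_{\tilde g}\ge R_g-O(\delta)$ and $\tilde g=g+O(\delta)$, while $\Gamma^*\tilde g=P^*h$. Since $\Phi$ moves points by $O(\delta)$, the metric $g'=\Phi^*\tilde g$ has the required properties for small $\delta$. ∎

**Remark 3.2.** Step 4 with $a=0$ gives the following. By a change supported in $U$, we can make the scalar curvature as large as we like on some neighbourhood of $\Sigma$, while keeping $\tilde g|_\Sigma=\gamma$, $\tilde g\approx_\epsilon g$ and $R_{\tilde g}>R_g-\epsilon$.

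## 4. The obstruction

**Proposition 4.1.** *Let $\delta_j\to0$, and let $g_j$ be obtained from $g$ by a change supported in $N_{\delta_j}(\Sigma)$. Suppose that $\Lambda^{-1}g\le g_j\le\Lambda g$ and $R_{g_j}\ge-\Lambda$ on $N_{\delta_j}(\Sigma)$. Then:*

1. *$\liminf\int_\Sigma|Y|_{g_j}\,dV_\gamma\ge\int_\Sigma|Y|_g\,dV_\gamma$ for every smooth vector field $Y$ on $\Sigma$;*
2. *$\liminf\operatorname{Vol}_{g_j}(\Phi_j(\Sigma))\ge\operatorname{Vol}(\gamma)$ for any diffeomorphisms $\Phi_j$ supported in $N_{\delta_j}(\Sigma)$.*

*Proof.* We may assume $\Sigma$ is connected. If it is one-sided, pass to the double cover of its tubular neighbourhood determined by the fundamental group of the boundary. Then pass to the orientation cover if necessary. At each stage $\Phi_j$ lifts to a diffeomorphism that is the identity near the boundary.

Drop the index and write $g'=g_j$. We work on the oriented slab $\Omega=\Sigma\times[-\delta,\delta]$, with slices $\Sigma_t$. Near $\partial\Omega$ we have $g'=g$. Constants $C$ are independent of $j$.

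**Step 1: the Dirac bundle.** A local spin structure gives spinor bundles $S_{g'}$ and $S_g$. The sign ambiguities cancel in $\mathcal S=S_{g'}\otimes S_g^*$, so $\mathcal S$ is a globally defined Dirac bundle over $(\Omega,g')$. Let $c$ be its Clifford multiplication and $D$ its Dirac operator. Near $\partial\Omega$ we have $\mathcal S=\operatorname{End}(S_g)$. We normalize the inner product so that the identity has norm one.

The Lichnerowicz formula reads
$$D^2=\nabla^*\nabla+\tfrac14R_{g'}+\mathcal R,$$
where $\mathcal R$ is the curvature of $S_g^*$ contracted in a $g'$-orthonormal frame. The bi-Lipschitz bound gives $|\mathcal R|\le C$.

A section $\psi$ defines a real 1-form $\alpha_\psi(Y)=\langle\mathrm ic(Y)\psi,\psi\rangle$, which satisfies
$$|\alpha_\psi|_{g'}\le|\psi|^2,\qquad|\nabla\alpha_\psi|\le C|\psi||\nabla\psi|.\tag{4.1}$$
Let $\nu$ be the outward unit normal, and put $P_\pm=\frac12(1\pm\mathrm ic(\nu))$. If $D\psi=0$, then $\alpha_\psi$ is divergence free, so
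$$\|P_+\psi\|_{L^2(\partial\Omega)}=\|P_-\psi\|_{L^2(\partial\Omega)}.\tag{4.2}$$
For every section, Kato's inequality along the $t$-lines gives
$$\big\||\psi|(\cdot,t)-|\psi|(\cdot,t')\big\|_{L^2(\Sigma,\gamma)}\le C\sqrt\delta\,\|\nabla\psi\|_{L^2(\Omega)},\tag{4.3}$$
and hence
$$\|\psi\|^2_{L^2(\Omega)}\le C\delta\|\psi\|^2_{L^2(\partial\Omega)}+C\delta^2\|\nabla\psi\|^2_{L^2(\Omega)}.\tag{4.4}$$

**Step 2: an energy estimate.** Let $D\psi=0$. On $\partial\Omega$ we have $\nabla_\nu\psi=\mathcal A\psi$, where $\mathcal A=c(\nu)\sum_ac(e_a)\nabla_{e_a}$ and $(e_a)$ is a tangential orthonormal frame. This operator depends only on $g$, so its coefficients are uniformly controlled. Its symbol anticommutes with $c(\nu)$, so $P_\pm\mathcal AP_\pm$ has order zero.

Integrating one cross term by parts and using (4.2), we obtain, for either sign,
$$\Big|\int_{\partial\Omega}\langle\mathcal A\psi,\psi\rangle\Big|\le C\|P_\pm\psi\|^2_{H^1(\partial\Omega)}.$$
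The integrated Lichnerowicz formula gives
$$\|\nabla\psi\|^2_{L^2(\Omega)}\le C\|\psi\|^2_{L^2(\Omega)}+C\|P_\pm\psi\|^2_{H^1(\partial\Omega)}.$$
For small $\delta$, (4.2) and (4.4) absorb the first term on the right. Thus
$$\|\nabla\psi\|_{L^2(\Omega)}+\|\psi\|_{L^2(\partial\Omega)}\le C\|P_\pm\psi\|_{H^1(\partial\Omega)}.\tag{4.5}$$

We use the standard theory of the MIT bag boundary conditions (see [BB, §7]). The conditions $P_+\psi=0$ and $P_-\psi=0$ are elliptic for $D$ and adjoint to each other. Each defines a Fredholm problem whose cokernel is the kernel of the other, and smooth data give smooth solutions. By (4.5), both kernels vanish. So $D\psi=0$ can be solved with either $P_+\psi$ or $P_-\psi$ prescribed on $\partial\Omega$.

**Step 3: approximately prescribing the whole boundary value.** Fix a smooth vector field $v$ near $\Sigma$, independent of $j$. Consider the section
$$\varphi=\frac{1+\mathrm ic(v)}{\sqrt{1+|v|^2}}$$
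of $\operatorname{End}(S_g)$. Taking traces gives
$$|\varphi|=1,\qquad\alpha_\varphi=\frac{2\,g(v,\cdot)}{1+|v|^2}.$$
Let $\psi^\pm$ solve $D\psi^\pm=0$, with $P_\pm\psi^\pm=P_\pm\varphi$ on $\Sigma_{-\delta}$ and $P_\pm\psi^\pm=0$ on $\Sigma_\delta$. By (4.2),
$$2\|P_\mp\psi^\pm\|^2_{L^2(\Sigma_{-\delta})}=\|\psi^\pm\|^2_{L^2(\Sigma_{-\delta})}-\|\psi^\pm\|^2_{L^2(\Sigma_\delta)}.$$
The right side is $O(\sqrt\delta)$ by (4.3) and (4.5), since the two area elements differ by $O(\delta)$. Therefore $\psi=\psi^++\psi^-$ satisfies
$$\|\psi-\varphi\|_{L^2(\Sigma_{-\delta})}\to0,\qquad\|\nabla\psi\|_{L^2(\Omega)}\le C,\qquad\|\psi\|^2_{L^2(\Omega)}\le C\delta.\tag{4.6}$$
By (4.3), also $|\psi|\to1$ in $L^2(\Sigma_0)$.

**Step 4: lengths.** Extend $Y$ independently of $t$, and write $\alpha=\alpha_\psi$. Then
$$\partial_t(\alpha(Y))=d\alpha(\partial_t,Y)+Y(\alpha(\partial_t)).$$
Integrate over $\Sigma\times[-\delta,0]$ against $dV_\gamma\,dt$, and integrate the last term by parts. By (4.1) and (4.6),
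$$\Big|\int_{\Sigma_0}\alpha(Y)\,dV_\gamma-\int_{\Sigma_{-\delta}}\alpha(Y)\,dV_\gamma\Big|\le C\int_\Omega\big(|\psi||\nabla\psi|+|\psi|^2\big)\longrightarrow0 .$$
On $\Sigma_0$ we have $\alpha(Y)\le|Y|_{g'}|\psi|^2$. It follows that
$$\liminf\int_\Sigma|Y|_{g_j}\,dV_\gamma\ge\int_\Sigma\frac{2\,g(v,Y)}{1+|v|^2}\,dV_\gamma .$$
Take $v=Y/\sqrt{|Y|_g^2+s}$ and let $s\downarrow0$. This proves (1).

**Step 5: volumes.** Take $v=\partial_t$, and put $\tilde\alpha=\alpha_\psi/\max(1,|\psi|^2)$. This form is Lipschitz, with $|\tilde\alpha|_{g'}\le1$ and $|\nabla\tilde\alpha|\le C|\nabla\psi|$. Hence $\int_\Omega|\operatorname{div}\tilde\alpha|\le C\sqrt\delta$. By (4.6), its flux through $\Sigma_{-\delta}$ in the direction $\partial_t$ tends to $\operatorname{Vol}(\gamma)$. The divergence theorem on $\Phi_j(\Sigma\times[-\delta,0])$ proves (2). ∎

**Proof of Theorem C.** Proposition 3.1 gives (a)⇒(b), and (b)⇒(c) is immediate. If (c) holds, Proposition 4.1(1) gives $\int|Y|_h\,dV_\gamma\ge\int|Y|_\gamma\,dV_\gamma$ for all $Y$. Taking $Y$ with small support yields $h\ge\gamma$. ∎

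**Proof of Theorem D(b).** Apply Proposition 4.1(2) to the metrics $\Phi_*g'$. In these metrics, $\Phi(\Sigma)$ has volume $\operatorname{Vol}(h)$. ∎

The codimension in Theorem A is therefore sharp. Let $K$ be any closed $(n-1)$-disc in $\Sigma$, let $g_1=g_0/4$, and let $\sigma=R_{g_0}-C$ with $C$ large. The conclusion of Theorem A for shrinking neighbourhoods $U$ would contradict Proposition 4.1(1).

## 5. Hypersurface drawstrings under a volume condition

To prove Theorem D(a), we first shrink a fine network of $(n-2)$-spheres in $\Sigma$. This makes a suitable reparametrization of $\Sigma$ shorter than $h$, and Proposition 3.1 then applies.

**Lemma 5.1.** *Let $\Sigma$ be closed and connected, of dimension $d\ge2$, with metrics $\gamma,h$ such that $\operatorname{Vol}(h)>\operatorname{Vol}(\gamma)$. There are a finite union $K\subset\Sigma$ of embedded $(d-1)$-spheres and constants $\theta<1\le C$ with the following property. For every neighbourhood $O$ of $K$, there is a diffeomorphism $F$ of $\Sigma$, isotopic to the identity, with*
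$$F^*\gamma\le Ch\ \text{ on }\Sigma,\qquad F^*\gamma\le\theta h\ \text{ on }F^{-1}(\Sigma\setminus O).$$

*Proof.* Choose $\lambda>1$ with $\lambda^{3d}\operatorname{Vol}(\gamma)<\operatorname{Vol}(h)$, and put $\theta=1/\lambda$. Let $g_E$ denote the Euclidean metric. Triangulate $\Sigma$ so finely that each $d$-simplex lies in one chart with $\lambda^{-2}g_E\le\gamma\le\lambda^{-1}g_E$, and in a second chart with $g_E\le h\le\lambda g_E$. Use oriented charts if $\Sigma$ is orientable.

As $\ell\to0$, the simplices are covered in the first charts by at most
$$(\lambda^d\operatorname{Vol}(\gamma)+o(1))\,\ell^{-d}$$
closed grid cubes of side $\ell$. In the second charts they contain at least
$$(\lambda^{-3d/2}\operatorname{Vol}(h)-o(1))\,\ell^{-d}$$
disjoint open cubes of side $\lambda\ell$. Fix $\ell$ so small that the second number exceeds the first.

Let $\mathcal D$ be a smooth compact convex body lying between two concentric cubes of these two kinds. Its translates give embeddings $a_j,b_j:\mathcal D\to\Sigma$, for $1\le j\le J$, with
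$$a_j^*\gamma\le\theta g_E,\qquad b_j^*h\ge g_E.$$
The discs $B_j=a_j(\mathcal D)$ cover $\Sigma$, and the discs $b_j(\mathcal D)$ are disjoint. After discarding redundant indices, each $B_j$ has an interior point $a_j(z_j)$ that lies in no other $B_i$. Put $K=\bigcup_j\partial B_j$.

For $0<s\le1$, let $a_j^s(z)=a_j(z_j+s(z-z_j))$. Fix $s_0<1$ so small that $a_j^{s_0}(\mathcal D)$ misses $B_i$ whenever $i\ne j$. We use the disc theorem [Hi, Ch. 8, §3]: two embeddings of a finite disjoint union of $d$-discs in a connected $d$-manifold, $d\ge2$, are ambient isotopic, provided they preserve orientation when the manifold is orientable. It gives a diffeomorphism $F_0$, isotopic to the identity, with $F_0\circ b_j=a_j^{s_0}$ for all $j$.

Given $O$, choose $s\in(s_0,1)$ such that $B_j\setminus a_j^s(\operatorname{int}\mathcal D)\subset O$ for all $j$. Let $\pi$ be a diffeomorphism of $[0,1]$ that equals $\varrho\mapsto s\varrho/s_0$ on $[0,s_0]$, is the identity near $1$, and satisfies $\pi'\le2/s_0$. Define a diffeomorphism $F_j$, supported in $B_j$, by
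$$F_j\big(a_j(z_j+\varrho(z-z_j))\big)=a_j\big(z_j+\pi(\varrho)(z-z_j)\big),\qquad z\in\partial\mathcal D,\quad 0\le\varrho\le1 .$$
It is isotopic to the identity and satisfies $F_j\circ a_j^{s_0}=a_j^s$. Its Lipschitz constant is bounded independently of $s$. Therefore
$$F=F_1\circ\dots\circ F_J\circ F_0$$
satisfies $F^*\gamma\le Ch$, with $C$ independent of $O$.

Let $y\notin O$, and let $j$ be the smallest index with $y\in B_j$. The maps $F_i^{-1}$ with $1\le i<j$ fix a neighbourhood of $y$. The map $F_j^{-1}$ sends $y$ into $a_j^{s_0}(\operatorname{int}\mathcal D)$, which is fixed pointwise by every $F_i^{-1}$ with $i>j$. Thus $F=a_j^s\circ b_j^{-1}$ near $F^{-1}(y)$, and $F^*\gamma\le\theta h$ there. ∎

**Proof of Theorem D(a).** A $C^2$-small shrinking of $g$ near $\Sigma$ reduces the case of equal volumes to the strict case. So assume $\operatorname{Vol}(h)>\operatorname{Vol}(\gamma)$, and take $K,\theta,C$ from Lemma 5.1. We may assume that $N_\epsilon(\Sigma)$ is relatively compact. Put $c=1/(2C)$, and choose $0<\epsilon'\le\min(\epsilon/3,1/2)$ with $e^{\epsilon'}\theta\le1$.

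By Remark 3.2, a change supported in $N_\epsilon(\Sigma)$ gives a metric $g_0\approx_{\epsilon'}g$ with $g_0|_\Sigma=\gamma$ and $R_{g_0}>R_g-\epsilon$, such that
$$R_{g_0}>1+\sup_{N_\epsilon(\Sigma)}R_g$$
on a neighbourhood $U\subset N_\epsilon(\Sigma)$ of $\Sigma$. All further changes are supported in $U$.

The set $K$ is a finite union of codimension-two submanifolds of $M$. Corollary 2.2, applied to $cg_0\le g_0$, gives a metric $g_1$ and a neighbourhood $O$ of $K$ with
$$R_{g_1}>R_{g_0}-\epsilon',\qquad e^{-\epsilon'}cg_0\le g_1\le e^{\epsilon'}g_0,\qquad g_1\le2cg_0\ \text{ on }O.$$
Let $F$ be given by Lemma 5.1 for $O\cap\Sigma$. Since $2cC=1$ and $e^{\epsilon'}\theta\le1$, we have $F^*(g_1|_\Sigma)\le h$ everywhere. By isotopy extension, $F$ extends to a diffeomorphism $\hat F$ supported in $U$.

Proposition 3.1, applied to $\hat F^*g_1$, gives a metric $g'$ and a diffeomorphism $\Phi_1$ with
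$$g'|_\Sigma=h,\qquad R_{g'}>R_{g_1}\circ\hat F-\epsilon',\qquad g'\approx_{\epsilon'}\Phi^*g_1,\quad\text{where }\Phi=\hat F\circ\Phi_1 .$$
In $U$ we get $R_{g'}>\sup_{N_\epsilon(\Sigma)}R_g$, and outside $U$ we have $g'=g_0$. So $g'$ is an $\epsilon$-drawstring for $h$. Finally,
$$e^{-3/2}c\,\Phi^*g\le g'\le e^\epsilon\Phi^*g,$$
and in the strict case $c$ is independent of $\epsilon$. ∎

**Remark 5.2.** Let $M=\Sigma\times S^1$ carry a product metric, with $(\Sigma,\gamma)$ a closed oriented hyperbolic surface. Let $g'$ be any metric with $R_{g'}\ge-2-\epsilon$. An area minimizer in the homology class of $\Sigma$ has a component $\Sigma'$ that maps to $\Sigma$ with nonzero degree, so $\chi(\Sigma')\le\chi(\Sigma)$. The Schoen–Yau stability argument [SY] gives $\int_{\Sigma'}R_{g'}\le4\pi\chi(\Sigma')$. Hence
$$(1+\epsilon/2)\operatorname{Area}_{g'}(\Sigma)\ge\operatorname{Area}(\gamma).$$
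For this pair, $\epsilon$-drawstrings for $h$ exist for all $\epsilon$ if and only if $\operatorname{Area}(h)\ge\operatorname{Area}(\gamma)$.
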